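\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{esint}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{nota}{Notation}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rY}{\mathring{Y}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\loc}{\operatorname{loc}}
\DeclareMathOperator{\divg}{div}

\begin{document}

\title[Fundamental solutions for Stokes systems]{A direct construction of fundamental solutions for stationary Stokes systems with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

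\begin{abstract}
Choi and Yang proved that a stationary Stokes system with measurable coefficients in $\bR^d$, $d\ge3$, has a unique fundamental solution with the natural pointwise bound, provided that its weak solutions are locally H\"older continuous. We give a short proof of their theorem. The velocity, its gradient, and the pressure are obtained together from the Riesz representation theorem on dyadic annuli around the pole. The proof uses no approximate fundamental solutions, Caccioppoli inequalities, pressure estimates, or compactness. It also gives the Green function on a half space and on other unbounded domains where the divergence equation is solvable.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

This note concerns the fundamental solution of the stationary Stokes system
\[
\left\{
\begin{aligned}
&\cL u+\nabla p=f\\
&\divg u=g
\end{aligned}
\right.
\]
in $\bR^d$, $d\ge3$. Here $\cL u=-D_\alpha(A^{\alpha\beta}D_\beta u)$, and repeated indices are summed. The $d\times d$ matrices $A^{\alpha\beta}(x)$ are measurable, and for some $\lambda\in(0,1)$ they satisfy
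\begin{equation}\label{ell}
A^{\alpha\beta}(x)\xi_\beta\cdot\xi_\alpha\ge\lambda|\xi|^2,\qquad
|A^{\alpha\beta}(x)\xi_\beta\cdot\eta_\alpha|\le\lambda^{-1}|\xi||\eta|
\end{equation}
for all $x\in\bR^d$ and $\xi,\eta\in\bR^{d\times d}$. The adjoint $\cL^*u=-D_\alpha((A^{\beta\alpha})^{\tr}D_\beta u)$ is an operator of the same kind.

Variable coefficients appear when the viscosity is not constant or when coordinates are changed. The classical case $\cL=-\Delta$ is treated in Galdi's book \cite{Galdi}. For rough coefficients, Choi--Lee \cite{CL} constructed the Green function in bounded Lipschitz domains. Choi--Yang \cite{CY} then constructed the fundamental solution $(V,\Pi)$ and proved that
\[
|V(x,y)|\le C|x-y|^{2-d},\qquad 0<|x-y|\le R_0,
\]
assuming a H\"older estimate for solutions of the homogeneous systems in balls of radius at most $R_0$. Other domains, boundary conditions, and finer estimates are studied in \cite{Choi,CD,CDK,CK,GZ}.

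The proof in \cite{CY} follows the scheme of Gr\"uter--Widman \cite{GW} and Hofmann--Kim \cite{HK}, as do the later constructions in \cite{CDK,CK}. One replaces the Dirac mass by an average over a small ball, proves estimates independent of the radius, and extracts a weak limit. For Stokes systems these estimates are laborious, because multiplication by a cutoff destroys the divergence constraint. In \cite{CY} they require the divergence equation on annuli, local and exterior pressure estimates, a Caccioppoli inequality and an $L_1$--$L_\infty$ estimate (each proved by iteration), and level set estimates.

Our aim is to prove the same theorem without any of these steps. Let $u$ solve the adjoint system with data $F=(f,f_\alpha,g)$. If $F$ vanishes in $B_r(y)$, then the H\"older assumption and the energy estimate give
\[
|u(y)|\le Cr^{1-d/2}\|F\|.
\]
On each dyadic annulus around $y$ we \emph{define} the kernel as the Riesz representative of $F\mapsto u(y)$. Its components dual to $f$, $f_\alpha$, and $g$ will be $V$, $D_\alpha V$, and $\Pi$, so all three come with their sharp bounds. A geometric series gives the representation formula for general data. The equations for $(V,\Pi)$ are special cases of that formula, corresponding to data for which $u$ is known explicitly.

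Defining Green functions by duality goes back to Littman--Stampacchia--Weinberger \cite{LSW}. The closest constructions known to us are for elliptic systems. Ros\'en \cite{Rosen} takes a representation formula as the definition and bounds the gradient by duality and local boundedness, in the setting of functional calculus. Barton \cite{Barton} applies the Riesz theorem to point values of the Lax--Milgram solution for operators of order greater than $d$, and reduces other orders to that case. Duality with data supported away from the pole is also used to estimate approximate Green functions in \cite{HK,CY}, and their gradients and pressures in \cite{CK}. Splitting data into dyadic annuli is a standard device. Our contribution is to combine these ideas so that they give the whole theorem directly.

Section \ref{S2} contains the statements, Section \ref{S3} two elementary lemmas, and Section \ref{S4} the proof. Section \ref{S5}, which is not needed for the main theorem, treats unbounded domains.

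\begin{nota}
We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on $d$, $\lambda$, and the constants $C_0$, $\alpha_0$ of Assumption \ref{ASSA}. Any further dependence is indicated. We put $2^*=2d/(d-2)$ and $2_*=2d/(d+2)$, and $(u)_E$ is the mean of $u$ over $E$.
\end{nota}

\section{Main results}\label{S2}

The definitions and the assumption below are those of \cite{CY}. We state them for a domain $\Omega\subset\bR^d$ and set $d_x=\operatorname{dist}(x,\partial\Omega)$. Until Section \ref{S5} only $\Omega=\bR^d$, where $d_x=\infty$, is used.

\begin{definition}[The space $Y^1_2(\Omega)$]
The space $Y^1_2(\Omega)$ consists of all $u\in L_{2^*}(\Omega)$ with $Du\in L_2(\Omega)$, with norm $\|u\|_{L_{2^*}(\Omega)}+\|Du\|_{L_2(\Omega)}$. The closure of $C_c^\infty(\Omega)$ in it is denoted by $\rY^1_2(\Omega)$.
\end{definition}

By the Sobolev inequality, $\rY^1_2(\Omega)$ is a Hilbert space under the equivalent norm $\|Du\|_{L_2(\Omega)}$. Truncation and mollification give the standard identity $Y^1_2(\bR^d)=\rY^1_2(\bR^d)$.

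\begin{definition}[Weak solutions]
Let $X$ be the space of data $F=(f,f_\alpha,g)$, where $f$ and $f_1,\dots,f_d$ are vector fields and $g$ is a scalar function, with
\[
\|F\|:=\|f\|_{L_{2_*}(\Omega)}+\sum_\alpha\|f_\alpha\|_{L_2(\Omega)}+\|g\|_{L_2(\Omega)}<\infty.
\]
A pair $(u,p)\in\rY^1_2(\Omega)^d\times L_2(\Omega)$ is a weak solution of
\begin{equation}\label{adj}
\cL^*u+\nabla p=f+D_\alpha f_\alpha,\qquad\divg u=g\quad\text{in }\Omega
\end{equation}
if $\divg u=g$ and, for every $\phi\in\rY^1_2(\Omega)^d$,
\begin{equation}\label{weak}
\int_\Omega\big(A^{\alpha\beta}D_\beta\phi\cdot D_\alpha u-p\divg\phi\big)\,dx
=\int_\Omega\big(f\cdot\phi-f_\alpha\cdot D_\alpha\phi\big)\,dx.
\end{equation}
Weak solutions for $\cL$ are defined in the same way.
\end{definition}

\begin{definition}[Green functions]\label{DG}
Let $V(x,y)$ take values in $\bR^{d\times d}$, with columns $V^{\cdot k}$, and let $\Pi(x,y)$ take values in $\bR^d$. The pair $(V,\Pi)$ is a Green function on $\Omega$, or a fundamental solution when $\Omega=\bR^d$, if the following hold for every $y\in\Omega$.
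\begin{enumerate}[$(a)$]
\item
$V(\cdot,y)\in W^1_{1,\loc}(\overline\Omega)^{d\times d}$ and $\Pi(\cdot,y)\in L_{1,\loc}(\overline\Omega)^d$. Also $(1-\eta)V(\cdot,y)\in\rY^1_2(\Omega)^{d\times d}$ whenever $\eta\in C_c^\infty(\Omega)$ equals $1$ near $y$.
\item
For each $k$ we have $\divg V^{\cdot k}(\cdot,y)=0$ and, for all $\phi\in C_c^\infty(\Omega)^d$,
\begin{equation}\label{delta}
\int_\Omega\big(A^{\alpha\beta}D_\beta V^{\cdot k}(\cdot,y)\cdot D_\alpha\phi-\Pi^k(\cdot,y)\divg\phi\big)\,dx=\phi^k(y).
\end{equation}
\item
If $(u,p)$ is a weak solution of \eqref{adj} with $f\in C_c^\infty(\Omega)^d$, $f_\alpha=0$, and $g\in C_c^\infty(\Omega)$, then
\[
u(y)=\int_\Omega V(\cdot,y)^{\tr}f\,dx-\int_\Omega\Pi(\cdot,y)g\,dx.
\]
\end{enumerate}
\end{definition}

Point values always refer to continuous representatives. That $u$ in $(c)$ has one is part of what we prove.

\begin{assumption}\label{ASSA}
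There are $R_0,C_0>0$ and $\alpha_0\in(0,1)$ with the following property. Let $z\in\Omega$ and $0<r\le\min\{R_0,d_z\}$, and let $(u,p)\in W^1_2(B_r(z))^d\times L_2(B_r(z))$ be a distributional solution in $B_r(z)$ of
\begin{equation}\label{hom}
\cL u+\nabla p=0,\ \ \divg u=0\qquad\text{or}\qquad\cL^*u+\nabla p=0,\ \ \divg u=0.
\end{equation}
Then
\[
[u]_{C^{\alpha_0}(B_{r/2}(z))}\le C_0r^{-\alpha_0}\bigg(\fint_{B_r(z)}|u|^2\,dx\bigg)^{1/2}.
\]
\end{assumption}

The next statement is the main theorem of Choi--Yang \cite[Theorem 2.6]{CY}, with the continuity assertions made explicit.

\begin{theorem}\label{MT}
Let $\Omega=\bR^d$, $d\ge3$, and suppose that Assumption \ref{ASSA} holds. There is a unique fundamental solution $(V,\Pi)$. For each $y$, the function $V(\cdot,y)$ is continuous away from $y$, and
\begin{equation}\label{ptw}
|V(x,y)|\lesssim\min\{|x-y|,R_0\}^{2-d},\qquad x\ne y.
\end{equation}
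Moreover, let $F=(f,f_\alpha,g)\in X$ satisfy, for some $q_0>d$,
\begin{equation}\label{data}
f\in L_{q_0/2,\loc}(\Omega)^d,\qquad f_\alpha\in L_{q_0,\loc}(\Omega)^d,\qquad g\in L_{q_0,\loc}(\Omega).
\end{equation}
If $(u,p)$ is a weak solution of \eqref{adj}, then $u$ is continuous and, for every $y\in\Omega$,
\begin{equation}\label{rep}
u(y)=\int_\Omega V(\cdot,y)^{\tr}f\,dx-\int_\Omega D_\alpha V(\cdot,y)^{\tr}f_\alpha\,dx-\int_\Omega\Pi(\cdot,y)g\,dx.
\end{equation}
The integrals converge absolutely.
\end{theorem}

We also recover the integral estimates and the symmetry relation of \cite[Corollaries 2.8 and 2.10]{CY}.

\begin{corollary}\label{CA}
In the setting of Theorem \ref{MT}, let $0<R\le R_0$ and $B=\Omega\cap B_R(y)$. Then
\begin{enumerate}[$i)$]
\item
$\|V(\cdot,y)\|_{Y^1_2(\Omega\setminus\overline B)}+\|\Pi(\cdot,y)\|_{L_2(\Omega\setminus B)}\lesssim R^{1-d/2}$,
\item
$\|V(\cdot,y)\|_{L_q(B)}\lesssim_qR^{2-d+d/q}$ for $1\le q<d/(d-2)$,
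\item
$\|DV(\cdot,y)\|_{L_q(B)}+\|\Pi(\cdot,y)\|_{L_q(B)}\lesssim_qR^{1-d+d/q}$ for $1\le q<d/(d-1)$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{CB}
Theorem \ref{MT} also holds with $\cL$ and $\cL^*$ interchanged, and the fundamental solution $({}^*V,{}^*\Pi)$ for $\cL^*$ satisfies $V(x,y)={}^*V(y,x)^{\tr}$ for all $x\ne y$.
\end{corollary}

\section{Auxiliary lemmas}\label{S3}

The first lemma is the usual energy estimate. We include its standard proof.

\begin{lemma}\label{L1}
Let $\Omega=\bR^d$. For each $F\in X$, the system \eqref{adj} has a unique weak solution $(u,p)$. The linear map $S:F\mapsto u$ satisfies
\begin{equation}\label{energy}
\|SF\|_{L_{2^*}(\Omega)}\lesssim\|F\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $H=\rY^1_2(\Omega)^d$ and $H_0=\{\phi\in H:\divg\phi=0\}$. For $h\in C_c^\infty(\bR^d)$, let $Th=\nabla\Delta^{-1}h$ be the gradient of the Newtonian potential. Then $Th\in H$, $\divg Th=h$, and $\|DTh\|_{L_2}=\|h\|_{L_2}$ by Plancherel's theorem. Thus $T$ extends to a bounded right inverse $L_2\to H$ of the divergence.

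Put $a(u,\phi)=\int A^{\alpha\beta}D_\beta\phi\cdot D_\alpha u\,dx$, and let $\ell(\phi)$ be the right side of \eqref{weak}. Since $\phi-T\divg\phi\in H_0$ for all $\phi\in H$, the pair $(u,p)$ is a weak solution if and only if
\[
u\in Tg+H_0,\qquad a(u,\cdot)=\ell\ \text{ on }H_0,\qquad\int ph\,dx=a(u,Th)-\ell(Th)\ \text{ for all }h\in L_2.
\]
By \eqref{ell} and the Lax--Milgram theorem in $H_0$, the first two conditions determine a unique $u$, and $\|Du\|_{L_2}\lesssim\|F\|$. By the Riesz theorem, the third determines a unique $p\in L_2$. The Sobolev inequality gives \eqref{energy}.
\end{proof}

The second lemma puts Assumption \ref{ASSA} in the form we need.

\begin{lemma}\label{L2}
Let $(u,p)$ and $B_r(z)$ be as in Assumption \ref{ASSA}. Then
\begin{equation}\label{loc1}
|u(z)|\lesssim r^{1-d/2}\|u\|_{L_{2^*}(B_r(z))}.
\end{equation}
If in addition $u\in L_{2^*}(\bR^d)^d$, then for all $\varepsilon>0$ and $0<\sigma\le\alpha_0$,
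\begin{equation}\label{loc2}
|(u)_{B_\varepsilon(z)}-u(z)|\lesssim(\varepsilon/r)^\sigma r^{1-d/2}\|u\|_{L_{2^*}(\bR^d)}.
\end{equation}
\end{lemma}

\begin{proof}
H\"older's inequality gives
\begin{equation}\label{mean}
|(u)_{B_s(z)}|\le\bigg(\fint_{B_s(z)}|u|^2\,dx\bigg)^{1/2}\lesssim s^{1-d/2}\|u\|_{L_{2^*}(B_s(z))}.
\end{equation}
So by Assumption \ref{ASSA}, for $\varepsilon\le r/2$,
\[
|(u)_{B_\varepsilon(z)}-u(z)|\lesssim(\varepsilon/r)^{\alpha_0}r^{1-d/2}\|u\|_{L_{2^*}(B_r(z))}.
\]
This proves \eqref{loc2} for such $\varepsilon$. Taking $\varepsilon=s=r/2$ proves \eqref{loc1}. For $\varepsilon>r/2$, bound the two terms on the left of \eqref{loc2} separately by \eqref{mean} and \eqref{loc1}.
\end{proof}

\section{Proof of Theorem \ref{MT}}\label{S4}

Given $y\in\bR^d$, let $r_j=2^{-j}R_0$ and partition $\bR^d\setminus\{y\}$ into the sets
\[
E_0=\bR^d\setminus B_{r_0}(y),\qquad E_j=B_{r_{j-1}}(y)\setminus B_{r_j}(y),\quad j\ge1.
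\]
For a triple $K=(V,G_\alpha,\Pi)$, with $V,G_\alpha$ matrix valued and $\Pi$ vector valued, write
\begin{gather*}
K\cdot F=V^{\tr}f-G_\alpha^{\tr}f_\alpha-\Pi g,\\
\|K\|_E=\|V\|_{L_{2^*}(E)}+\sum_\alpha\|G_\alpha\|_{L_2(E)}+\|\Pi\|_{L_2(E)}.
\end{gather*}

\begin{enumerate}[\bf Step 1)]
\item
\emph{Definition of the kernel.}
If $F\in X$ vanishes outside $E_j$, then $SF$ solves the homogeneous adjoint system in $B_{r_j}(y)$. By \eqref{loc1} and \eqref{energy},
\[
|SF(y)|\lesssim r_j^{1-d/2}\|F\|.
\]
Apply the Riesz representation theorem in $L_{2_*}(E_j)$ and $L_2(E_j)$ to each component of $F\mapsto SF(y)$. We obtain a triple $K$ on $E_j$ such that
\begin{gather}
SF(y)=\int K\cdot F\,dx\quad\text{for all $F\in X$ vanishing outside $E_j$},\label{def}\\
\|K\|_{E_j}\lesssim r_j^{1-d/2}.\label{shell}
\end{gather}
The sets $E_j$ are disjoint, so this defines $K=K(\cdot,y)=(V,G_\alpha,\Pi)$ almost everywhere in $\bR^d$. Summing \eqref{shell} over those $j$ with $r_j>R/2$ gives
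\begin{equation}\label{tail}
\|K\|_{\bR^d\setminus B_R(y)}\lesssim R^{1-d/2},\qquad0<R\le R_0.
\end{equation}

\item
\emph{The representation formula.}
Let $F\in X$ satisfy \eqref{data}, and put $u=SF$, $F_j=F\chi_{E_j}$, and $u_j=SF_j$. We may assume $q_0<\infty$. With $\delta=1-d/q_0>0$ and $B=B_{r_0}(y)$, H\"older's inequality gives, for $j\ge1$,
\[
r_j^{1-d/2}\|F_j\|\lesssim r_j^{2\delta}\|f\|_{L_{q_0/2}(B)}+r_j^\delta\Big(\sum_\alpha\|f_\alpha\|_{L_{q_0}(B)}+\|g\|_{L_{q_0}(B)}\Big).
\]
Since also $\|F_0\|\le\|F\|$, there is an $M$, bounded for $y$ in compact sets, with
\begin{equation}\label{geom}
r_j^{1-d/2}\|F_j\|\le M2^{-j\delta},\qquad j\ge0.
\end{equation}
By \eqref{shell} and \eqref{geom}, each term of $K\cdot F$ is integrable over $\bR^d$. By \eqref{def},
\[
w(y):=\int K(\cdot,y)\cdot F\,dx=\sum_{j\ge0}u_j(y).
\]
On the other hand, $F=\sum_jF_j$ in $X$. Hence $u=\sum_ju_j$ in $L_{2^*}$ by \eqref{energy}, and this series can be averaged term by term. Using \eqref{loc2} with $\sigma=\min\{\alpha_0,\delta/2\}$, then \eqref{energy} and \eqref{geom}, we get
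\begin{align*}
|(u)_{B_\varepsilon(y)}-w(y)|&\le\sum_j|(u_j)_{B_\varepsilon(y)}-u_j(y)|\\
&\lesssim M\sum_j(\varepsilon/r_j)^\sigma2^{-j\delta}\le M(\varepsilon/r_0)^\sigma\sum_j2^{-j\delta/2}.
\end{align*}
Thus the continuous functions $y\mapsto(u)_{B_\varepsilon(y)}$ converge to $w$ locally uniformly as $\varepsilon\to0$. So $w$ is continuous, and $w=u$ almost everywhere by Lebesgue's theorem. In other words, $u$ has a continuous representative and
\begin{equation}\label{rep0}
u(y)=\int\big(V^{\tr}f-G_\alpha^{\tr}f_\alpha-\Pi g\big)\,dx\quad\text{for every }y.
\end{equation}
All bounded, compactly supported data satisfy \eqref{data}. In particular, the absolute convergence just proved shows that $V$, $G_\alpha$, and $\Pi$ are locally integrable in $\bR^d$.

\item
\emph{The equations.}
Let $\phi\in C_c^\infty(\bR^d)^d$, $\zeta\in C_c^\infty(\bR^d)$, and $\gamma\in\{1,\dots,d\}$. We apply \eqref{rep0} to three explicit solutions of \eqref{adj}. Their data are bounded and compactly supported, and data not mentioned are zero.
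\begin{itemize}
\item
For $f=D_\gamma\phi$ and $f_\gamma=-\phi$, the solution is $(u,p)=(0,0)$. Hence
\[
\int\big(V^{\tr}D_\gamma\phi+G_\gamma^{\tr}\phi\big)\,dx=0,\qquad\text{that is,}\quad G_\gamma=D_\gamma V.
\]
\item
For $f=\nabla\zeta$, the solution is $(u,p)=(0,\zeta)$. Hence
\[
\int V^{\tr}\nabla\zeta\,dx=0,\qquad\text{that is,}\quad\divg V^{\cdot k}=0\ \text{ for all }k.
\]
\item
For $f_\alpha=-(A^{\beta\alpha})^{\tr}D_\beta\phi$ and $g=\divg\phi$, the solution is $(u,p)=(\phi,0)$. Hence
\[
\phi^k(y)=\int\big(A^{\beta\alpha}D_\alpha V^{\cdot k}\cdot D_\beta\phi-\Pi^k\divg\phi\big)\,dx,
\]
which is \eqref{delta}.
\end{itemize}
The first identity shows that $V\in W^1_{1,\loc}$ and turns \eqref{rep0} into \eqref{rep}, which contains property $(c)$ of Definition \ref{DG}. The other two give $(b)$. Finally, if $\eta\in C_c^\infty(\bR^d)$ equals $1$ near $y$, then \eqref{tail} shows that the entries of $(1-\eta)V$ lie in $Y^1_2(\bR^d)=\rY^1_2(\bR^d)$. This completes $(a)$.

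\item
\emph{The pointwise bound and uniqueness.}
Let $x\ne y$ and $r=\frac12\min\{|x-y|,R_0\}$, so that $B_r(x)$ and $B_r(y)$ are disjoint. By $(b)$ and \eqref{tail}, each pair $(V^{\cdot k},\Pi^k)$ belongs to $W^1_2\times L_2$ on $B_r(x)$ and solves the homogeneous system for $\cL$ there. Thus $V(\cdot,y)$ is continuous near $x$, and \eqref{loc1} and \eqref{tail} give
\[
|V(x,y)|\lesssim r^{1-d/2}\|K\|_{\bR^d\setminus B_r(y)}\lesssim r^{2-d}.
\]
This is \eqref{ptw}. By Lemma \ref{L1}, property $(c)$ prescribes the integrals of $V(\cdot,y)$ and $\Pi(\cdot,y)$ against all test functions. It therefore determines them almost everywhere, for each $y$.
\end{enumerate}
Theorem \ref{MT} is proved. \qed

\begin{remark}
If one requires $(c)$ only for almost every $y$, a countable dense family of test functions gives uniqueness for almost every $y$. Also, by Step 2 the means of $V(\cdot,y)$ and $\Pi(\cdot,y)$ over $B_{1/n}(x)$ are separately continuous in $x$ and $y$. Letting $n\to\infty$ gives jointly Borel versions of $V$ and $\Pi$.
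\end{remark}

\begin{proof}[Proof of Corollary \ref{CA}]
Estimate $i)$ is \eqref{tail}. On $E=B_{2s}(y)\setminus B_s(y)$, it gives, with H\"older's inequality and $q$ in the respective ranges,
\[
\|V\|_{L_q(E)}\lesssim s^{2-d+d/q},\qquad\|DV\|_{L_q(E)}+\|\Pi\|_{L_q(E)}\lesssim s^{1-d+d/q}.
\]
The exponents are positive, so we may sum over $s=2^{-j}R$, $j\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CB}]
The hypotheses are symmetric in $\cL$ and $\cL^*$, which gives the first claim. Fix $x\ne y$, and let $v_\varepsilon$ be the velocity of the weak solution for $\cL$ with data $(|B_\varepsilon|^{-1}\chi_{B_\varepsilon(y)}e_k,0,0)$. By \eqref{rep} for ${}^*V$,
\[
v_\varepsilon(z)=\big({}^*V(\cdot,z)^{\tr}e_k\big)_{B_\varepsilon(y)}\to{}^*V(y,z)^{\tr}e_k\qquad(\varepsilon\to0,\ z\ne y).
\]
Near $x$, the $v_\varepsilon$ with small $\varepsilon$ are uniformly bounded by \eqref{ptw}, hence equicontinuous by Assumption \ref{ASSA}. So the convergence is uniform there. Let $f$ be smooth and supported near $x$, and let $u=S(f,0,0)$. Testing the systems for $u$ and $v_\varepsilon$ with each other gives
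\[
\int v_\varepsilon\cdot f\,dz=(u^k)_{B_\varepsilon(y)}\to u^k(y)=\int V^{\cdot k}(\cdot,y)\cdot f\,dz.
\]
Hence the continuous functions ${}^*V(y,\cdot)^{\tr}e_k$ and $V^{\cdot k}(\cdot,y)$ agree near $x$.
\end{proof}

\section{Green functions on unbounded domains}\label{S5}

The same construction yields \cite[Theorems 2.7, 2.14, 10.4, and 10.5]{CY}. We do not revisit the sufficient conditions on the coefficients or the boundary decay estimate in that paper. In this section $\Omega$ is an unbounded domain, and constants may also depend on the number $C_3$ below.

\begin{assumption}\label{ASSD}
For some $C_3>0$, every $g\in L_2(\Omega)$ is the divergence of a field $u\in\rY^1_2(\Omega)^d$ with $\|Du\|_{L_2(\Omega)}\le C_3\|g\|_{L_2(\Omega)}$.
\end{assumption}

\begin{remark}
This holds for locally Lipschitz exterior domains \cite[Theorem III.3.6]{Galdi}. For $\bR^d_+=\{x_1>0\}$ it holds with $C_3=C_3(d)$, by the classical higher order reflection. Extend $g$ by zero, let $(w^1,w')=Tg$ with $T$ from Lemma \ref{L1}, and set
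\begin{align*}
u^1(x)&=w^1(x)-3w^1(-x_1,x')+2w^1(-2x_1,x'),\\
u'(x)&=w'(x)+3w'(-x_1,x')-4w'(-2x_1,x').
\end{align*}
Then $\divg u=g$ in $\bR^d_+$, and $u$ vanishes on $\{x_1=0\}$.
\end{remark}

\begin{theorem}\label{TD}
Under Assumptions \ref{ASSA} and \ref{ASSD} there is a unique Green function on $\Omega$, and
\[
|V(x,y)|\lesssim\min\{|x-y|,d_x,d_y,R_0\}^{2-d},\qquad x\ne y.
\]
The other conclusions of Theorem \ref{MT} and Corollary \ref{CB} hold in $\Omega$, and those of Corollary \ref{CA} hold for $0<R\le\min\{R_0,d_y\}$.
\end{theorem}

\begin{proof}
Lemma \ref{L1} holds in $\Omega$, with $Th$ the solution of least norm of $\divg u=h$. Extend all solutions by zero, and put $r_j=2^{-j}\min\{R_0,d_y/2\}$ and $E_0=\Omega\setminus B_{r_0}(y)$. Then $r_0$ is a positive continuous function of $y$, and $\overline{B_{r_0}(y)}\subset\Omega$. We obtain \eqref{tail} for $R\le r_0$, hence for $R\le2r_0$. In Step 4 we take $r=\frac12\min\{|x-y|,d_x,d_y,R_0\}$. With these changes Section \ref{S4} applies, except for its use of $Y^1_2=\rY^1_2$ in property $(a)$.

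To replace it, let $\theta=1-\eta$ with $\eta$ as in $(a)$. The pairs $(v,Dv)$ with $v\in\rY^1_2(\Omega)^d$ form a closed subspace of $L_{2^*}\times L_2$. Let $(h,h_\alpha)\in L_{2_*}\times L_2$ be such that
\[
\Lambda(v):=\int_\Omega(h\cdot v-h_\alpha\cdot D_\alpha v)\,dx=0\quad\text{for all }v\in\rY^1_2(\Omega)^d.
\]
By the Hahn--Banach theorem it suffices to show that $\Lambda(\theta V^{\cdot k})=0$. Take
\[
F=(\theta h-h_\alpha D_\alpha\theta,\ \theta h_\alpha,\ 0)\in X.
\]
The right side of \eqref{weak} equals $\Lambda(\theta\phi)=0$, so $SF=0$. Since $F$ vanishes near $y$, it is supported in finitely many $E_j$. Thus \eqref{def} gives $\Lambda(\theta V^{\cdot k})=(SF)^k(y)=0$.
\end{proof}

As in Kang--Kim \cite{KK} and \cite{CY}, local boundedness at the boundary removes $d_x$ and $d_y$ from the estimates.

\begin{assumption}\label{ASSB}
There are $R_1,C_1>0$ with the following property. Let $x^0\in\partial\Omega$, $0<R\le R_1$, and $U=\Omega\cap B_R(x^0)$. If $(u,p)\in W^1_2(U)^d\times L_2(U)$ solves one of the systems \eqref{hom} in $U$, and $u=0$ on $\partial\Omega\cap B_R(x^0)$ in the Sobolev sense, then
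\[
\|u\|_{L_\infty(\Omega\cap B_{R/2}(x^0))}\le C_1R^{-d/2}\|u\|_{L_2(U)}.
\]
\end{assumption}

\begin{theorem}
Suppose that Assumptions \ref{ASSA}, \ref{ASSD}, and \ref{ASSB} hold. Then \eqref{ptw} and the estimates of Corollary \ref{CA} hold for all $x\neq y$ in $\Omega$, with $\min\{R_0,R_1\}$ in place of $R_0$ and with constants depending also on $C_1$.
\end{theorem}

\begin{proof}
Let $z\in\Omega$ and $r\le\min\{R_0,R_1\}$. Let $(u,p)\in W^1_2\times L_2$ solve one of the systems \eqref{hom} in $\Omega\cap B_r(z)$, with $u=0$ on $\partial\Omega\cap B_r(z)$. We claim that
\begin{equation}\label{loc3}
|u(z)|\lesssim_{C_1}r^{1-d/2}\|u\|_{L_{2^*}(\Omega\cap B_r(z))}.
\end{equation}
If $d_z\ge r/4$, apply \eqref{loc1} in $B_{r/4}(z)$. Otherwise, apply Assumption \ref{ASSB} and H\"older's inequality in $B_{r/2}(x^0)\subset B_r(z)$, where $x^0$ is a boundary point nearest to $z$.

Now let $F\in X$ vanish in $B_r(y)$. By \eqref{def}, \eqref{loc3}, and \eqref{energy},
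\[
\bigg|\int_\Omega K\cdot F\,dx\bigg|=|SF(y)|\lesssim_{C_1}r^{1-d/2}\|F\|.
\]
By duality, $\|K\|_{\Omega\setminus B_r(y)}\lesssim_{C_1}r^{1-d/2}$. The estimates of Corollary \ref{CA} follow from this as before. The pointwise bound follows as in Step 4, with \eqref{loc3} in place of \eqref{loc1}, since $V(\cdot,y)$ vanishes on $\partial\Omega$ by property $(a)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Barton}
A. Barton, \emph{Gradient estimates and the fundamental solution for higher-order elliptic systems with rough coefficients}, Manuscripta Math. \textbf{151} (2016), 375--418.

\bibitem{Choi}
J. Choi, \emph{Green functions for flow velocity of stationary Stokes systems}, East Asian Math. J. \textbf{37} (2021), 109--122.

\bibitem{CD}
J. Choi and H. Dong, \emph{Green functions for pressure of Stokes systems}, arXiv:1903.03832.

\bibitem{CDK}
J. Choi, H. Dong, and D. Kim, \emph{Green functions of conormal derivative problems for stationary Stokes system}, arXiv:1804.10588.

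\bibitem{CK}
J. Choi and D. Kim, \emph{Green functions for stationary Stokes systems with conormal derivative boundary condition in two dimensions}, arXiv:2302.06798.

\bibitem{CL}
J. Choi and K.-A. Lee, \emph{The Green function for the Stokes system with measurable coefficients}, arXiv:1503.07290.

\bibitem{CY}
J. Choi and M. Yang, \emph{Fundamental solutions for stationary Stokes systems with measurable coefficients}, J. Differential Equations \textbf{263} (2017), 3854--3893. Statement numbers refer to arXiv:1705.02736.

\bibitem{Galdi}
G. P. Galdi, \emph{An introduction to the mathematical theory of the Navier--Stokes equations. Steady-state problems}, 2nd ed., Springer, New York, 2011.

\bibitem{GW}
M. Gr\"uter and K.-O. Widman, \emph{The Green function for uniformly elliptic equations}, Manuscripta Math. \textbf{37} (1982), 303--342.

\bibitem{GZ}
S. Gu and J. Zhuge, \emph{Periodic homogenization of Green's functions for Stokes systems}, arXiv:1710.05383.

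\bibitem{HK}
S. Hofmann and S. Kim, \emph{The Green function estimates for strongly elliptic systems of second order}, Manuscripta Math. \textbf{124} (2007), 139--172.

\bibitem{KK}
K. Kang and S. Kim, \emph{Global pointwise estimates for Green's matrix of second order elliptic systems}, J. Differential Equations \textbf{249} (2010), 2643--2662.

\bibitem{LSW}
W. Littman, G. Stampacchia, and H. F. Weinberger, \emph{Regular points for elliptic equations with discontinuous coefficients}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{17} (1963), 43--77.

\bibitem{Rosen}
A. Ros\'en, \emph{Layer potentials beyond singular integral operators}, Publ. Mat. \textbf{57} (2013), 429--454.

\end{thebibliography}

\end{document}
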